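\documentclass[10pt]{article}
\usepackage[a4paper,top=28mm,bottom=22mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\pa}{\partial_t^{\alpha}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{\bf Symmetries of all orders for the nonlinear time-fractional convection-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The local symmetries of the nonlinear convection-diffusion equation with a Riemann-Liouville time derivative of order $\alpha\in(0,2)$, $\alpha\ne1$, are classified in every space dimension. It is proved that every generalized symmetry, of any order, is a Lie point symmetry, and that the point symmetries fall into six cases. The invariance condition is imposed only on actual solutions, and fractional integrals are not assumed to be independent variables. Similarity reductions and some explicit solutions are given.

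\section{Introduction}

Lie's method describes the point symmetries of a differential equation by a linear system of determining equations. The same method applies to generalized symmetries, which depend on derivatives of the unknown and whose presence is a standard sign of integrability \cite{Olver}. The determining equations are necessary, and not merely sufficient, because of local solvability: every jet allowed by the equation belongs to a solution.

For fractional differential equations, symmetry analysis was developed by Buckwar and Luchko \cite{BL} and by Gazizov, Kasatkin and Lukashchuk \cite{GKL09}; see also \cite{LST}. The general form of a point symmetry was found by Z.-Y.~Zhang \cite{Zh} and by Zhang and Zheng \cite{ZhZh}. In this approach one assumes that the line $t=0$ is fixed, and one splits the invariance condition by treating the fractional integrals and derivatives of the unknown as independent variables. On solutions they need not be independent. For example, if a smooth solution of $\partial_t^{1/2}u=u_{xx}$ vanishes for small $t$, then $\partial_t^{-1/2}u_{xxx}=u_x$ and $u_t=u_{xxxx}$. The splitting alone therefore does not show that a list of symmetries is complete for solutions.

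We study the time-fractional convection-diffusion equation
\begin{equation}\label{eq}
\pa u=\nabla\cdot(D(u)\nabla u)+P(u)\cdot\nabla u,\qquad 0<\alpha<2,\quad\alpha\neq1,
\end{equation}
for $u(t,x)>0$, where $t>0$ and $x$ lies in a connected open set $\Omega\subset\R^n$, $n\ge1$. The time derivative is that of Riemann and Liouville \cite{SKM},
\begin{equation}
\pa u=\partial_t^{\lceil\alpha\rceil}I^{\lceil\alpha\rceil-\alpha}u,\qquad
I^{\beta}u(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}u(s)\,ds .
\end{equation}
The diffusivity $D>0$ and the vector $P$ are smooth on $(0,\infty)$, with no condition at $0$ or $\infty$. We call Eq.\eqref{eq} nonlinear if $D$ and $P$ are not both constant.

Within the approach just described, the point symmetries of Eq.\eqref{eq} were listed for $n=1$ and $P=0$ in \cite{GKL09}, for $n=1$ and $P\ne0$ by Junjun Zhang and Jun Zhang \cite{ZZ}, and for $n=3$ and $P=0$ in \cite{GKL19}. Two special equations in several dimensions were treated in \cite{CJ}. Higher-order symmetries of the linear equation were constructed in \cite{GL}. We know of no classification of higher-order symmetries in the nonlinear case.

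Our result, Theorem~\ref{main}, goes beyond these works in three ways. It covers symmetries of all orders, and shows that no nonlinear equation \eqref{eq} has any besides point symmetries. It proves completeness for actual solutions, deriving both the determining equations and the invariance of $t=0$. It also holds for every $n$ and every convection vector $P$.

Several ingredients have a history. The projective generator in Case~4 below comes from \cite{GKL09}. For $\alpha=1$ the conformal exponent $-4/(n+2)$ is classical, and for $\alpha=1$, $n=2$ the spiral convection of Case~3 occurs in \cite{CSP}. In the proof we use the antilocality of fractional operators (cf.\ \cite{SG}) and Angenent's parameter trick \cite{An}. Probing a nonlinearity by interacting linear waves is an idea from inverse problems \cite{KLU}. Lemma~\ref{free} is akin to the theorem of \cite{DSV} on jets of $s$-harmonic functions.

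The paper has the following plan. Section~2 states the theorem, derives the determining equations and solves them. Section~3 gives similarity reductions, and Section~4 discusses the scope of the result.

\section{Symmetry analysis of Eq.(1)}

Write the right side of Eq.\eqref{eq} as $F[u]=\Delta\Phi(u)+\nabla\cdot G(u)$, where $\Phi'=D$ and $G'=P$. A \emph{differential function} $Q$ is a smooth function of $t>0$, $x\in\Omega$, $u>0$ and finitely many derivatives of $u$ in $t$ and $x$, the derivatives taking all real values. We require $Q$ and its partial derivatives to be real analytic in the derivatives of $u$ of order at least two. Thus all smooth functions of first order are included, and so are polynomials in the higher derivatives with such coefficients. The first and second variations of $Q$ at $u$ are denoted by $Q'_u$ and $Q''_u$. In particular
\[
F'_uv=\Delta(D(u)v)+\nabla\cdot(P(u)v),\qquad F''_u(v,w)=\Delta(D'(u)vw)+\nabla\cdot(P'(u)vw).
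\]
We put $L_u=\pa-F'_u$. The function $u^*=t^\gamma$, with $\gamma=\alpha-\lceil\alpha\rceil\in(-1,0)$, satisfies $\pa u^*=0$ and so solves Eq.\eqref{eq}.

\begin{definition}
A \emph{test solution} is a smooth positive solution of Eq.\eqref{eq}, defined on the product of an interval $(0,T)$ and a ball in $\Omega$, which equals $u^*$ on some initial time interval. A differential function $Q$ is a \emph{symmetry} if, for every test solution $u$, the function $Q[u]$ is integrable in $t$ at $t=0$ and $L_uQ[u]=0$.
\end{definition}

This is the usual linearized invariance condition \cite{Olver}, imposed on a small class of solutions. Imposing it on a larger class cannot produce more symmetries.

\begin{theorem}\label{main}
Let Eq.\eqref{eq} be nonlinear. A differential function $Q$ is a symmetry if and only if
\[
Q=\eta-\tau u_t-\xi\cdot\nabla u,
\]
where $\tau\partial_t+\xi\cdot\nabla+\eta\partial_u$ is a linear combination of the generators in those rows of Table~\ref{tab} to which $(D,P)$ belongs.
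\end{theorem}

The proof occupies the rest of this section. It begins with a form of antilocality.

\begin{lemma}\label{anti}
{\rm(a)} Let $z$ be a distribution with compact support lying to the right of an open interval $I\subset(0,\infty)$. If $\langle z,\pa\phi\rangle=0$ for all $\phi\in C_c^\infty(I)$, then $z=0$.

{\rm(b)} If $\phi\in C_c^\infty(0,\infty)$ and $\pa\phi(t)=0$ for all large $t$, then $\phi=0$.
\end{lemma}

\begin{proof}
For $t$ to the right of $\supp\phi$ we have
\begin{equation}\label{ker}
\pa\phi(t)=\frac1{\Gamma(-\alpha)}\int(t-s)^{-1-\alpha}\phi(s)\,ds .
\end{equation}
So in (a) the distribution $z$ annihilates $(t-s)^{-1-\alpha}$ for $s\in I$. Differentiating in $s$, we see that it annihilates the products of this function with all polynomials in $1/(t-s)$. For fixed $s$ these products are dense in $C^\infty$ near $\supp z$. For (b), exchange the roles of $s$ and $t$.
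\end{proof}

\head{Formal and actual solutions.} Fix $x_0\in\Omega$. Let $\cV_s$ be the space of formal series $v=\sum_\mu v_\mu(t)(x-x_0)^\mu/\mu!$ whose coefficients are smooth and vanish for $t\le s$. A \emph{formal solution} is a series $u\in u^*+\cV_s$, for some $s>0$, which has $u_0>0$ and satisfies Eq.\eqref{eq} coefficientwise. The equations for the coefficients are
\begin{equation}\label{rec}
D(u_0)\sum_{j=1}^n u_{\mu+2e_j}=\pa u_\mu+\big(\text{a smooth function of the }u_\nu\text{ with }|\nu|\le|\mu|+1\big).
\end{equation}
By induction on $|\mu|$ and then on $\mu_1$, there is exactly one formal solution with given \emph{Cauchy data} $(u_\mu)_{\mu_1\le1}$. Each coefficient depends smoothly on finitely many data. The dependence is causal: values at time $t$ involve only the data up to time $t$. The same recursion solves $L_uv=f$ in $\cV_s$ with given Cauchy data.

\begin{lemma}\label{real}
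Let $u\in u^*+\cV_s$ be a formal solution, $T>s$ and $r\in\mathbb N$. For small $\epsilon>0$ there are test solutions $u^\epsilon$ on $(0,T)\times\{|x-x_0|<\epsilon\}$, equal to $u^*$ for $t\le s$, such that
\[
\partial_t^i\partial_x^\mu u^\epsilon(t,x_0)-u_\mu^{(i)}(t)\to0\quad(\epsilon\to0)
\]
uniformly on $(0,T)$ for $i+|\mu|\le r$.
\end{lemma}

\begin{proof}
\emph{Step 1: a scalar estimate.} Put $\kappa(t)=D(u_0(t))$ on $[s,T]$, and consider functions vanishing for $t\le s$. For $\rho>0$ and $g\in L^2$, the equation $(\rho\pa+\kappa)w=g$ is the Volterra equation $\rho w=I^\alpha(g-\kappa w)$. It has a unique solution, and $w\in H^i(-\infty,T)$ if $g\in H^i(-\infty,T)$.

If $\kappa$ is replaced by a constant $c\ge\min\kappa$, the solution operator is causal and has Laplace multiplier $(\rho\lambda^\alpha+c)^{-1}$. Since $|\arg\lambda^\alpha|\le\pi\alpha/2<\pi$ for $\operatorname{Re}\lambda>0$, this multiplier is bounded by a constant $C_0$ independent of $\rho$ and $c$. Choose $s=s_0<\dots<s_l=T$ with $|\kappa-\kappa(s_j)|\le1/(2C_0)$ on $[s_j,s_{j+1}]$, and let $\|\cdot\|_j$ be the norm of $L^2(s,s_j)$. Taking $c=\kappa(s_j)$ gives
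\[
\|w\|_{j+1}\le C_0\|g\|_l+\tfrac12\|w\|_{j+1}+C\|w\|_j .
\]
Hence $\|w\|_l\le C\|g\|_l$. Differentiating the equation in $t$, we obtain $\|w\|_{H^i}\le C_i\|g\|_{H^i}$, uniformly in $\rho$.

\emph{Step 2: the linear problem.} Fix an integer $q>r+(n+1)/2$. Let $Y$ be the space of functions $g(t,y)$, $t<T$, $y\in\R^n$, which vanish for $t\le s$, change sign under each shift $y_j\mapsto y_j+2\pi$, and are of class $H^q$ on period cells. Their frequencies $\theta$ lie in $(\mathbb Z+\frac12)^n$, so $|\theta|\ge\frac12$. Apply Step~1 to each Fourier coefficient with $\rho=\epsilon^2/|\theta|^2$. This gives an inverse $W_\epsilon$ of $\epsilon^2\pa-\kappa\Delta_y$ such that $\partial_y^\mu W_\epsilon$ is bounded on $Y$, uniformly in $\epsilon$, for $|\mu|\le2$.

\emph{Step 3: the nonlinear problem.} Let $U$ be the Taylor polynomial of $u$ of degree $r+2$. Then $f=\pa U-F[U]$ vanishes for $t\le s$, and vanishes to order $r+1$ at $x=x_0$. With $x=x_0+\epsilon y$, the function $U+w$ solves Eq.\eqref{eq} if and only if $\epsilon^2\pa w-\kappa\Delta_yw=N_\epsilon(w)-\epsilon^2f$, where
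\[
N_\epsilon(w)=\Delta_y\big(\Phi(U+w)-\Phi(U)-\kappa w\big)+\epsilon\nabla_y\cdot\big(G(U+w)-G(U)\big).
\]
Take $\chi\in C_c^\infty(\{|y|<2\})$ equal to $1$ for $|y|\le1$, and consider in $Y$ the equation
\begin{equation}\label{fix}
g=\chi(y)\big(N_\epsilon(W_\epsilon g)-\epsilon^2f\big),
\end{equation}
with the right side extended antiperiodically. We have $N_\epsilon(0)=0$, and the linear part of $N_\epsilon$ vanishes at $\epsilon=0$. Since $H^q$ is an algebra, the right side of \eqref{fix} has Lipschitz constant $O(\epsilon)$ on the ball of radius $\epsilon$. Its value at $g=0$ is $O(\epsilon^{r+3})$. So there is a fixed point $g=O(\epsilon^{r+3})$. Put $w=W_\epsilon g$ and $u^\epsilon=U+w$. This solves Eq.\eqref{eq} for $|y|<1$. By Sobolev embedding, the derivatives of $w$ in $(t,x)$ of order at most $r$ are $O(\epsilon^3)$.

It remains to check smoothness. The translate $g(t,y+h)$ solves \eqref{fix} with $\chi,U,f$ translated, and that equation depends smoothly on $h$. By the implicit function theorem the translate depends smoothly on $h$ in $Y$. So all $y$-derivatives of $g$ and $w$ lie in $Y$. Finally, $\epsilon^2w=I^\alpha(\kappa\Delta_yw+g)$, where $g$ is a smooth function of $t,y,w,\nabla_yw,\nabla_y^2w$. On functions vanishing for $t\le s$, the operator $I^\alpha$ maps $C^\beta$ into $C^{\beta+\alpha}$ when neither exponent is an integer \cite{SKM}. Iteration shows that $w$ is smooth in $t$ as well.
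\end{proof}

Consequently, if $Q$ is a symmetry and $M=F'_uQ$, then
\begin{equation}\label{QM}
\pa Q[u]=M[u]\quad\text{at }x=x_0\text{ for every formal solution }u .
\end{equation}
Indeed, for large $r$ the difference $Q[u^\epsilon]-Q[u]$ at $x_0$ vanishes for $t\le s$ and tends to zero in $C^2$. The corresponding difference for $M$ tends to zero too.

\head{The effect of the nonlinearity.} From now on Eq.\eqref{eq} is nonlinear. Define
\[
\begin{cases}
d=2,\quad\ell(u,\omega)=D(u)|\omega|^2,&\text{if $D$ is not constant},\\
d=1,\quad\ell(u,\omega)=P(u)\cdot\omega,&\text{if $D$ is constant},
\end{cases}
\]
and put $\dot\ell=\partial\ell/\partial u$. After relabelling the axes, we can choose $c_0,c_1,c_2>0$ with $\dot\ell(c_0,e_1)\ne0$ and $\ell(c_1,e_1)\ne\ell(c_2,e_1)$.

Fix $\delta>0$ and a formal solution $u^0$ whose constant term equals $c_0$ on $[\delta,2\delta]$. For $\delta\le s\le2\delta$, let $\cS_s$ be the set of formal solutions in $u^0+\cV_s$. Choose $u^1,u^2\in\cS_{2\delta}$ whose constant terms equal $c_1,c_2$ for $t\ge3\delta$. We use the same coefficient functions of $u^0,u^1,u^2$ for every $x_0$.

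The operator $B=F'_{u^1}-F'_{u^2}$ has order $d$. For $t\ge3\delta$ its coefficient of $\partial_{x_1}^d$ is nonzero at $x_0$. A recursion like \eqref{rec}, with zero data for $\mu_1<d$, gives a right inverse $B^{-1}$ on $\cV_{3\delta}$. Each coefficient of $B^{-1}f$ is a finite linear combination of coefficients of $f$ \emph{at the same time} $t$. So for any differential function $C$ the formula
\[
(K_Cf)(t,x_0)=\big((C'_{u^1}-C'_{u^2})B^{-1}f\big)(t,x_0)
\]
defines a linear differential operator $K_C$ with smooth coefficients on $(3\delta,\infty)\times\Omega$.

\begin{lemma}\label{key}
Let $Q,M$ be differential functions, with $Q[u^*](\cdot,x_0)$ integrable at $t=0$. Let $t_0>3\delta$ and $\delta\le s<s'\le2\delta$. Suppose that
\[
R(u)=(\pa Q[u]-M[u])(t_0,x_0)
\]
vanishes on $\cS_s$. Then for all $u\in\cS_{s'}$ and $v\in\cV_{3\delta}$,
\begin{equation}\label{keyid}
\pa Q'_uv-M'_uv=(K_M-\pa K_Q)L_uv\qquad\text{at }(t_0,x_0).
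\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a multiplier.} Let $u\in\cS_s$, and let $v\in\cV_s$ satisfy $L_uv=0$. By causality only $t\le t_0+1$ matters, so small changes of the data preserve positivity. The formal solution with the Cauchy data of $u+\epsilon v$ is $u+\epsilon v+\frac12\epsilon^2w+\cdots$, where $L_uw=F''_u(v,v)$. Since $R$ vanishes on it,
\[
R'_uv=0,\qquad R'_uw+R''_u(v,v)=0 .
\]
Let $\langle z_u,f\rangle$ be the value of $R'_u$ on the solution of $L_uv=f$ with zero Cauchy data. It is a finite sum $\sum_\mu\langle z_{u,\mu},f_\mu\rangle$, where the $z_{u,\mu}$ restrict to distributions on $(s,\infty)$ supported in $(s,t_0]$. The first identity above gives
\begin{equation}\label{first}
R'_uv=\langle z_u,L_uv\rangle\qquad\text{for all }v\in\cV_s .
\end{equation}
Applying the second to real and imaginary parts, we get for complex $v\in\cV_s$
\begin{equation}\label{second}
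\langle z_u,F''_u(v,\bar v)\rangle+R''_u(v,\bar v)=0\qquad\text{whenever }L_uv=0 .
\end{equation}

\emph{Step 2: oscillating solutions.} Let $u\in\cS_{s'}$, let $\chi\in C_c^\infty(s,s')$ be real, and let $\omega$ be a unit vector. Denote by $\Sigma^q$ the set of families $\phi_\lambda\in C^\infty(\R)$, $\lambda\to+\infty$, which vanish to the left of $\supp\chi$, are $O(\lambda^q)$ in $C^\infty_{\rm loc}(\R)$, and are $O(\lambda^{-\infty})$ in $C^\infty_{\rm loc}(\R\setminus\supp\chi)$.

By causality we may cut $\phi\in\Sigma^q$ off at large times. Then $e^{-i\lambda t}\pa e^{i\lambda t}$ acts on $\phi$ as the Fourier multiplier $(i(\lambda+\theta))^\alpha$. For $J\ge2$, this differs from its Taylor polynomial in $\theta$ of degree $J-1$ by at most $C\lambda^{\alpha-J}|\theta|^J$, for all real $\theta$. Therefore
\[
e^{-i\lambda t}\pa(e^{i\lambda t}\phi)=\sum_{j<J}\binom\alpha j(i\lambda)^{\alpha-j}\phi^{(j)}+O(\lambda^{q+\alpha-J})\quad\text{in }C^\infty_{\rm loc}.
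\]
As $J$ is arbitrary, the left side belongs to $(i\lambda)^\alpha\phi+\Sigma^{q+\alpha-1}$.

Put $b=e^{i\pi\alpha/4}D(c_0)^{-1/2}$, so that $\operatorname{Re}b>0$. In coordinates with first axis $\omega$, let $v$ be the solution of $L_uv=0$ with the same Cauchy data as
\[
\chi(t)\exp\big(i\lambda t+b\lambda^{\alpha/2}\omega\cdot(x-x_0)\big).
\]
We have $u_0=c_0$ on $\supp\chi$, and $\alpha-1<\alpha/2$. So induction in the linearized recursion \eqref{rec} gives
\[
e^{-i\lambda t}v_\mu\in(b\lambda^{\alpha/2})^{|\mu|}\omega^\mu\chi+\Sigma^{\alpha(|\mu|-1)/2}.
\]
The factors $e^{\pm i\lambda t}$ cancel in $v\bar v$. Hence
\begin{equation}\label{asym}
F''_u(v,\bar v)_\mu\in(2\lambda^{\alpha/2}\operatorname{Re}b)^{|\mu|+d}\,\dot\ell(c_0,\omega)\,\omega^\mu\chi^2+\Sigma^{\alpha(|\mu|+d-1)/2}.
\end{equation}

\emph{Step 3: the multiplier does not depend on $u$.} Let $u,\hat u\in\cS_{s'}$ and $Z=z_u-z_{\hat u}$. Let $v,\hat v$ be the corresponding solutions from Step~2. For $t\le s'$ we have $u=\hat u$ and $v=\hat v$. To the right of $\supp\chi$, all coefficients of $v$ and $\hat v$ are $O(\lambda^{-\infty})$ in $C^\infty_{\rm loc}$. So subtracting the two identities \eqref{second} gives
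\[
\langle Z,F''_u(v,\bar v)\rangle=O(\lambda^{-\infty}).
\]
Suppose that some $Z_\mu$ is nonzero on $(s,s')$, and let $j$ be the largest $|\mu|$ for which this happens. The terms with $|\mu|>j$ contribute $O(\lambda^{-\infty})$. By \eqref{asym}, the leading power of $\lambda$ yields
\[
\dot\ell(c_0,\omega)\sum_{|\mu|=j}\omega^\mu\langle Z_\mu,\chi^2\rangle=0
\]
for all $\omega$ and $\chi$. Since $\dot\ell(c_0,\cdot)$ is a nonzero homogeneous polynomial, $\langle Z_\mu,\chi^2\rangle=0$ for $|\mu|=j$. By polarization these $Z_\mu$ vanish on $(s,s')$, a contradiction. Thus $Z=0$ on $(s,s')$.

Now let $v$ be any series with coefficients in $C_c^\infty(s,s')$. Then $R'_uv=R'_{\hat u}v$ and $L_uv=L_{\hat u}v$, and $F'_uv$ is supported in $(s,s')$. So \eqref{first} gives $\langle Z,\pa v\rangle=0$. By Lemma~\ref{anti}(a), $Z=0$ on all of $(s,\infty)$. Let $z$ be the common value of the $z_u$, $u\in\cS_{s'}$.

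\emph{Step 4: a formula for $z$.} For $f\in\cV_{3\delta}$, put $v=B^{-1}f$ in \eqref{first} with $u=u^1$ and with $u=u^2$, and subtract. This gives
\[
(\pa K_Qf-K_Mf)(t_0,x_0)=-\langle z,f\rangle .
\]
Taking $f=L_uv$ for $u\in\cS_{s'}$, $v\in\cV_{3\delta}$ and using \eqref{first} again, we obtain \eqref{keyid}.
\end{proof}

The next lemma excludes hidden local relations such as $u_t=u_{xxxx}$ in the Introduction.

\begin{lemma}\label{free}
Let $C$ be a differential function, $t_0>3\delta$ and $\delta\le s<2\delta$. If $C[u](t_0,x_0)=0$ for all $u\in\cS_s$, then $C(t_0,x_0,\cdot)$ vanishes identically.
\end{lemma}

\begin{proof}
Let $s<s'<2\delta$. Lemma~\ref{key} with $Q=0$ and $M=C$ gives $-C'_uv=K_CL_uv$ at $(t_0,x_0)$ for $u\in\cS_{s'}$. If the coefficients of $v$ lie in $C_c^\infty(3\delta,t_0)$, this reduces to $(K_C\pa v)(t_0,x_0)=0$. By Lemma~\ref{anti}(a), the coefficients of $K_C$ vanish at $(t_0,x_0)$. Hence $C'_uv=0$ at that point for all $v\in\cV_{3\delta}$. That is, the partial derivatives of $C$ with respect to the jet variables vanish on $\cS_{s'}$ at $(t_0,x_0)$.

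Repeating the argument with $s<s'<s''<\dots<2\delta$, we find that all partial derivatives of $C(t_0,x_0,\cdot)$ vanish at the jets of the elements of $\cS_{2\delta}$. The values of $u$, $u_t$ and $\nabla u$ at $(t_0,x_0)$ can be prescribed freely through the Cauchy data. Analyticity in the remaining variables completes the proof.
\end{proof}

\head{Reduction to first order.} Let $Q$ be a symmetry and $M=F'_uQ$. By \eqref{QM} and Lemma~\ref{key}, for $u\in\cS_{3\delta/2}$ and $v\in\cV_{3\delta}$ we have on the line $x=x_0$, $t>3\delta$,
\begin{equation}\label{line}
\pa(Q-K_QF)'_uv-(M-K_MF)'_uv=(K_M-\pa K_Q)\pa v .
\end{equation}
The right side does not depend on $u$. Subtract the identities for two choices of $u$, and take $v$ compactly supported in time. Lemma~\ref{anti}(b) shows that $(Q-K_QF)'_u$ is independent of $u\in\cS_{3\delta/2}$ on this line. Then the same is true of $(M-K_MF)'_u$.

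Apply Lemma~\ref{free} to the coefficients of these two operators, minus their common values. It shows that $Q-K_QF$ and $M-K_MF$ are affine in the jet variables. Since $x_0$ is arbitrary, on $(3\delta,\infty)\times\Omega$ we have the identities
\begin{equation}\label{aff}
Q=K_1u+K_QF+h,\qquad F'_uQ=K_2u+K_MF+h_1 .
\end{equation}
Here $K_1,K_2$ are linear differential operators, and $h,h_1$ are functions of $(t,x)$.

Put $H=F$ if $d=2$, and $H=F-D\Delta u$ if $d=1$. Then $H'_u$ has order $d$ and principal symbol $\ell$. We regard $\ell$ as a function of $\theta\in\R^{1+n}$ through the spatial part of $\theta$. The identities \eqref{aff} take the form
\begin{equation}\label{J}
Q=J_1u+J_2H+h,\qquad H'_uQ=J_4u+J_3H+h_2 ,
\end{equation}
with linear differential operators $J_i$. Here $J_2=K_Q$. If $K_Q=0$, then also $J_1=K_1$ and $J_3=K_M$.

Let $r$ be the least positive integer with $\ord J_1\le r$ and $\ord J_2\le r-d$, so that $H'_uQ$ has order at most $r+d$. For generic $\theta$, the function $\ell(u,\theta)$ takes infinitely many values as $u$ varies. Hence the highest derivatives in $J_4u$ and $J_3H$ cannot cancel, and so $\ord J_3\le r$ and $\ord J_4\le r+d$. Let $j_1,j_2,j_3,j_4$ be the homogeneous symbols of the $J_i$ of degrees $r,\,r-d,\,r,\,r+d$. The derivatives of order $r+d$ in \eqref{J} give
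\[
\ell\,(j_1+\ell j_2)=j_4+\ell j_3 .
\]
This is a polynomial identity in $\ell$, so $j_2=0$ and $j_3=j_1$.

Suppose that $r\ge2$. Then $j_1\not\equiv0$, by the minimality of $r$. The second variation of \eqref{J} is
\[
H'''_u(v,v,Q)+2H''_u(v,Q'_uv)+H'_uJ_2H''_u(v,v)=J_3H''_u(v,v).
\]
Take $v=e^{\theta\cdot(t,x)}$ and divide by $v^2$. The first term has degree at most $d$ in $\theta$. The third has degree less than $r+d$, because $j_2=0$. So the terms of degree $r+d$ give
\[
2\dot\ell(u,2\theta)\,j_1(\theta)=\dot\ell(u,2\theta)\,j_1(2\theta).
\]
This forces $2=2^r$, a contradiction. Therefore $r=1$, and then $j_2=0$ gives $K_Q=0$. We conclude that
\[
K_1=a-\tau\partial_t-\xi\cdot\nabla,\qquad K_M=\tilde a-\tau\partial_t-\xi\cdot\nabla,
\]
where $a,\tilde a,\tau,\xi$ are functions of $(t,x)$.

\head{The determining equations.} Identity \eqref{line} now reads $\pa K_1-K_2=K_M\pa$. We evaluate it by \eqref{ker} at $(t,x_0)$, using $\phi\in C_c^\infty(3\delta,t)$. The choice $v=\phi\,(x-x_0)_j$ gives $\xi_t=0$. The choice $v=\phi$ gives
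\[
a(s)+\tau_t(s)-\tilde a(t)=(1+\alpha)\frac{\tau(t)-\tau(s)}{t-s},\qquad3\delta<s<t .
\]
Let $s\to t$ in this identity, in its $s$-derivative and in its mixed derivative. We find $\tilde a=a-\alpha\tau_t$, $2a_t=(\alpha-1)\tau_{tt}$ and $\tau_{ttt}=0$. Under these conditions the rule $\pa(tv)=t\pa v+\alpha\partial_t^{\alpha-1}v$ gives
\begin{equation}\label{inter}
\pa K_1v=K_M\pa v
\end{equation}
for smooth $v$ vanishing near $t=0$. Hence $K_2=0$. As $\delta$ is arbitrary, we have for all $t>0$
\begin{gather*}
Q=\eta-\tau u_t-\xi(x)\cdot\nabla u,\qquad\eta=au+h,\qquad F'_uQ=K_MF+h_1,\\
\tau=\tau_0+\tau_1t+\tau_2t^2,\qquad a=a_0+(\alpha-1)\tau_2t,
\end{gather*}
where $a_0$ and the $\tau_i$ may depend on $x$.

The relation $F'_uQ=K_MF+h_1$ is an identity in the jet variables, so it may be split. Its coefficient of $u_{tx_j}$ gives $\nabla\tau=0$. With $w=\Phi(u)$, what remains is
\[
\Delta(D\eta)+\nabla\cdot(P\eta)-2\sum_{i,j}\xi^i_{x_j}w_{x_ix_j}-\Delta\xi\cdot\nabla w-((P\cdot\nabla)\xi)\cdot\nabla u=(a-\alpha\tau_t)(\Delta w+P\cdot\nabla u)+h_1 .
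\]
The second derivatives of $w$ give, for some function $\sigma(x)$,
\begin{equation}\label{d1}
\xi^i_{x_j}+\xi^j_{x_i}=2\sigma\delta_{ij},\qquad\eta D'=(2\sigma-\alpha\tau_t)D .
\end{equation}
The first of these says that $\xi$ is conformal, and it implies
\begin{equation}\label{conf}
\xi^l_{x_ix_j}=\delta_{il}\sigma_{x_j}+\delta_{jl}\sigma_{x_i}-\delta_{ij}\sigma_{x_l},\qquad\Delta\xi=(2-n)\nabla\sigma,\qquad(n-1)\Delta\sigma=0 .
\end{equation}
The second says that $D\eta$ is affine in $w$ with slope $2\sigma+a-\alpha\tau_t$. So there is no term quadratic in $\nabla w$, and the other terms give
\begin{gather}
\eta P'+\alpha\tau_tP-(P\cdot\nabla)\xi+D\,\nabla\big(2a+(n+2)\sigma\big)=0,\label{d2}\\
D\Delta\eta+P\cdot\nabla\eta=h_1,\label{d3}
\end{gather}
where $\eta$ is differentiated at fixed $u$.

We claim that $\tau_0=0$ and $h=h_1=0$. If $D$ is not constant, use \eqref{d1} at two values of $u$ where $D'\ne0$. It follows that $a$ and $h$ are constant multiples of $2\sigma-\alpha\tau_t$. If $D$ is constant, then \eqref{d1} gives $\tau_2=0$, and the $t$-derivative of \eqref{d2} gives $h_tP'=0$, so $h_t=0$. In both cases $h$ is affine in $t$ and $\nabla\eta$ is independent of $t$. By \eqref{d3}, $h_1$ is independent of $t$. Now
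\begin{equation}\label{star}
Q[u^*]=h-\gamma\tau_0t^{\gamma-1}+(a_0-\gamma\tau_1)t^\gamma+(\alpha-1-\gamma)\tau_2t^{\gamma+1}.
\end{equation}
Integrability at $t=0$ forces $\tau_0=0$. The last two terms are annihilated by $\pa$, since $\gamma=\alpha-1$ for $\alpha<1$ and $\gamma=\alpha-2$ for $\alpha>1$. So $L_{u^*}Q[u^*]=0$ says that $\pa h=h_1$. The left side is a combination of $t^{-\alpha}$ and $t^{1-\alpha}$, and the right side is independent of $t$. Thus $h=h_1=0$, as claimed.

Conversely, let $\tau_0=0$ and $h=h_1=0$, and let \eqref{d1}, \eqref{d2} and \eqref{d3} hold. By \eqref{inter} and \eqref{star}, every test solution satisfies $\pa Q[u]=K_M\pa u=K_MF=F'_uQ$. So $Q$ is a symmetry.

It remains to solve the system. The terms proportional to $t$ in \eqref{d1} and \eqref{d2} involve only $\tau_2$ and decouple from the rest. Writing $a$ for $a_0$, the rest is the conformality of $\xi$ together with
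\begin{gather}
a\,uD'=(2\sigma-\alpha\tau_1)D,\label{e1}\\
a\,uP'+\alpha\tau_1P-(P\cdot\nabla)\xi+D\,\nabla\big(2a+(n+2)\sigma\big)=0,\label{e2}\\
D\Delta a+P\cdot\nabla a=0.\label{e3}
\end{gather}
If $a$ is constant, then so is $\sigma$ by \eqref{e1}. In that event $\xi=e+\sigma x+Ax$ with a constant vector $e$ and a skew-symmetric matrix $A$, and \eqref{e2} becomes $a\,uP'=(\sigma-\alpha\tau_1+A)P$.

\head{Cases 1 and 2: $a=0$.} Here $\alpha\tau_1=2\sigma$ and $AP=\sigma P$. The scalar product with $P$ gives $\sigma|P|^2=0$. So either $\sigma=0$ and $AP\equiv0$, or $P\equiv0$.

\head{Case 3: $a$ is a nonzero constant.} Normalize $a=1$, and put $k=2\sigma-\alpha\tau_1$ and $m=\sigma-\alpha\tau_1$. Then $uD'=kD$ and $uP'=(m+A)P$. Hence $D=D_0u^k$ and $P=u^me^{A\ln u}p$, with constants $D_0>0$ and $p\in\R^n$.

\head{Case 4: $\tau_2\ne0$.} The decoupled equations are $uD'=kD$ and $uP'=kP$, with $k=2\alpha/(1-\alpha)$.

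\head{Cases 5 and 6: $a$ is not constant.} By \eqref{e1}, $D=D_0u^k$ and $ka=2\sigma-\alpha\tau_1$. With $V=P/D$ and $c=2+(n+2)k/2$, Eqs.\eqref{e2} and \eqref{e3} become
\begin{equation}\label{V}
a\,uV'+2\sigma V-(V\cdot\nabla)\xi+c\nabla a=0,\qquad\Delta a+V\cdot\nabla a=0 .
\end{equation}
The second equation implies $V'\cdot\nabla a=0$.

If $k=0$, then $\sigma$ is constant and $\xi$ is affine, so $a_{x_j}uV'+2\nabla a_{x_j}=0$. Since the Hessian of $a$ is symmetric, $V'$ is parallel to $\nabla a$ wherever $\nabla a\neq0$. Hence $V'=0$, and the equation is linear. Thus $k\ne0$, and $\nabla\sigma=\frac k2\nabla a\not\equiv0$.

If $V\equiv0$, then \eqref{V} says that $c=0$ and $\Delta\sigma=0$. This is Case~5, with $k=-4/(n+2)$ and $a=-\frac{n+2}2\sigma+\text{const}$.

Let $V\not\equiv0$. If $n\ge2$, then $\sigma$ and $a$ are harmonic by \eqref{conf}, so $V\cdot\nabla a=V\cdot\nabla\sigma=0$. Applying $V\cdot\nabla$ at fixed $u$ to the first equation in \eqref{V} gives $(V\cdot\nabla)^2\xi=0$. By \eqref{conf} this means $|V|^2\nabla\sigma=0$, which is impossible.

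So $n=1$, and $V'a_x=0$ gives $V=\beta$, a nonzero constant. Then \eqref{V} reads $\beta\sigma+ca_x=0$ and $a_{xx}=-\beta a_x$. Differentiating the first equation gives $k/2=c$, that is, $k=-2$. The second gives $a=\text{const}\cdot e^{-\beta x}+\text{const}$. This is Case~6.

\medskip
The generators in Table~\ref{tab} satisfy the determining equations, by substitution. In Cases~5 and~6, subtracting a suitable listed generator makes $a$ constant, which leads back to Cases~1--3. Theorem~\ref{main} is proved.\hfill$\square$

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|l|}
\hline
No. & $D(u)$ & $P(u)$ & Generators & Conditions\\\hline
1 & arbitrary & arbitrary & $(e+Ax)\cdot\nabla$ & $AP\equiv0$\\\hline
2 & arbitrary & $0$ & $2t\partial_t+\alpha x\cdot\nabla$ & \\\hline
3 & $D_0u^k$ & $u^me^{A\ln u}p$ & $\frac{k-2m}{\alpha}t\partial_t+((k-m)x+Ax)\cdot\nabla+u\partial_u$ & \\\hline
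4 & $D_0u^k$ & $u^kp$ & $t^2\partial_t+(\alpha-1)tu\partial_u$ & $k=\frac{2\alpha}{1-\alpha}$\\\hline
5 & $D_0u^{-4/(n+2)}$ & $0$ & $\xi\cdot\nabla-\frac{n+2}{2}\sigma u\partial_u$ & $\xi$ conformal, $\Delta\sigma=0$\\\hline
6 & $D_0u^{-2}$ & $\beta D_0u^{-2}$ & $e^{-\beta x}(\partial_x+\beta u\partial_u)$ & $n=1$, $\beta\ne0$\\\hline
\end{tabular}
\caption{Symmetries of the nonlinear Eq.\eqref{eq}. Here $e,p\in\R^n$, the matrix $A$ is skew-symmetric, and $\sigma=\frac1n\nabla\cdot\xi$. An equation has the generators of every row to which it belongs.}
\label{tab}
\end{table}

The local flows of these generators act on all solutions, not only on test solutions. Outside row~4 they combine a dilation of time with a $t$-independent change of $x$ and rescaling of $u$, and this multiplies both sides of Eq.\eqref{eq} by the same factor. Row~4 generates $u\mapsto(1+ct)^{\alpha-1}u(t/(1+ct),x)$. By \cite{GKL09}, this multiplies $\pa u$, evaluated at the transformed time, by $(1+ct)^{-1-\alpha}$. It multiplies $F[u]$ by the same factor, because $(\alpha-1)(k+1)=-1-\alpha$.

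\section{Similarity reductions of Eq.(1)}

The reductions for Cases~1 and~6 with $n=1$ are given in \cite{ZZ}. We record those for the other cases, in any dimension.

\head{Cases 2 and 3.} Let $u=t^\nu\varphi(\zeta)$ with $\zeta=t^{-E}x$, where $E$ is a constant matrix. Rescaling the integration variable in $I^{\lceil\alpha\rceil-\alpha}u$ gives $\pa u=t^{\nu-\alpha}(\mathcal P_{\nu,E}\varphi)(\zeta)$, where
\[
(\mathcal P_{\nu,E}\varphi)(\zeta)=\prod_{j=1}^{\lceil\alpha\rceil}\big(\nu-\alpha+j-E\zeta\cdot\nabla\big)\int_0^1\frac{(1-s)^{\lceil\alpha\rceil-\alpha-1}}{\Gamma(\lceil\alpha\rceil-\alpha)}\,s^\nu\varphi(s^{-E}\zeta)\,ds ,
\]
provided that the integral converges. This is a matrix form of the Erd\'elyi-Kober operator.

In Case~2 we take $\nu=0$ and $E=\alpha/2$, and obtain $\mathcal P_{0,\alpha/2}\varphi=\nabla\cdot(D(\varphi)\nabla\varphi)$. In Case~3 with $k\ne2m$, the invariants correspond to $\nu=\alpha/(k-2m)$ and $E=\nu(k-m+A)$. The reduced equation is
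\[
\mathcal P_{\nu,E}\varphi=D_0\nabla\cdot(\varphi^k\nabla\varphi)+\varphi^m\big(e^{A\ln\varphi}p\big)\cdot\nabla\varphi .
\]
For $A\ne0$ the profile turns through angles proportional to $\ln t$.

\head{Case 4.} The invariant solutions have the form $t^{\alpha-1}\psi(x)$. The reduced equation is linear in $w=\psi^{k+1}$, and
\[
u=t^{\alpha-1}w(x)^{\frac{1-\alpha}{1+\alpha}},\qquad D_0\Delta w+p\cdot\nabla w=0,\quad w>0 .
\]

\head{Case 5.} Let $\varepsilon=\pm1$. The functions invariant under the generators with $\xi=e+\varepsilon(2(e\cdot x)x-|x|^2e)$, $e\in\R^n$, are $u=\varphi(t)(1+\varepsilon|x|^2)^{-(n+2)/2}$. They reduce Eq.\eqref{eq} to
\[
\pa\varphi=-\varepsilon\,n(n+2)D_0\,\varphi^{\frac{n-2}{n+2}} .
\]
For $\varepsilon=-1$ and $\nu=\alpha(n+2)/4$, this gives on the unit ball the solution
\[
u=\left(\frac{n(n+2)D_0\,\Gamma(\nu+1-\alpha)}{\Gamma(\nu+1)}\,\frac{t^\alpha}{(1-|x|^2)^2}\right)^{\frac{n+2}4}.
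\]

\section{Summary and discussion}

Every local symmetry of a nonlinear equation \eqref{eq} is a point symmetry from Table~\ref{tab}. For $n=1$ and $P\neq0$, the table reduces to the seven nonlinear cases of \cite{ZZ}. That list is therefore complete for actual solutions, and it remains complete when contact and higher-order symmetries are admitted. In particular, Burgers' equation and the equation with $D=u^{-2}$, which have infinite hierarchies of symmetries at $\alpha=1$, lose these hierarchies for every other $\alpha\in(0,2)$. The symmetry algebra of a nonlinear equation is infinite dimensional only for $n=2$, $D=D_0/u$ and $P=0$.

The theorem does not cover the linear equation, and it fails there. For instance, $u_{x_1x_1}$ is then a symmetry. For $\partial_t^{1/2}u=u_{xx}$, the relation $\partial_t^{-1/2}u_{xxx}=u_x$ holds on test solutions and makes $xu+4tu_{xxx}$ a symmetry as well. The nonlinearity is what rules out such relations, through the term $F''_u$ in \eqref{second}. We have not treated symmetries that depend on nonlocal variables, or that are not analytic in the higher derivatives. These, and the analogous problem for the Caputo derivative, are natural next questions.

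\end{document}
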